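# Interacting particles on a disordered chain: localization lengths beyond any power law

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove two lower bounds on the localization length of interacting particles in a weakly disordered chain. For three particles in a suitably shaped bag it exceeds any prescribed power of the one-particle length $l_1$, whereas the accepted estimate is $l_1^3$. For $k$ particles with the ordinary Hubbard interaction it is at least $\exp(k^{1/2-\varepsilon})$ in a window near the edge of the spectrum, and this reaches a stretched exponential of $l_1$. Both bounds hold for every realization of the disorder.

---

Interaction can carry particles along a disordered chain much further than the one-particle localization length $l_1$. Dorokhov [1] found this for a tightly bound pair. Shepelyansky [2] and Imry [3] argued that a Hubbard interaction $U$, in units of the hopping, gives two particles a length of order $U^2l_1^2$. Shepelyansky and Sushkov [4] extended the estimate to $k$ particles, $l_{ck}\sim l_1(U^2l_1)^{k-1}$. They also obtained $l_1^3$ for three particles confined in a bag, and suggested that the size and shape of the bag do not matter. A transfer-matrix treatment of bound clusters likewise gave $l_1^k$ [5]. These estimates rest on statistical assumptions, and later work found a weaker effect already for two particles [6–8]. The rigorous results of [9,10] bound the localization length from above.

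This leaves open whether $l_1^3$ is the limit for three particles, and whether a large enhancement can be proved in the Hubbard chain itself. We answer both questions. For three particles we show that cyclic exchange can act as a magnetic flux, although the Hamiltonian is real. We then adapt the coupled-wire picture of the quantum Hall effect [11] to the relative coordinates. Related earlier ideas are edge states in a relative coordinate [12] and chiral pairs bound by complex hopping [13]. For the Hubbard chain we start from the observation of Sacha et al. [14] that backscattering of a bright soliton falls exponentially with its momentum. They used an effective one-body Hamiltonian, which was tested numerically in [15]. Our bound concerns the full $k$-body problem and includes all orders in the disorder.

We consider particles on $\mathbb Z$ with

$$H=H_0+\sum_iV(x_i),\qquad H_0=T+\mathcal U,\qquad T=\sum_i\omega(p_i),\qquad \omega(p)=2-2\cos p,\tag{1}$$

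where $\mathcal U$ is a real, translation-invariant function of the positions. We assume only that $|V(x)|\le W$. For independent values uniform in $[-W,W]$, the band-centre length is $l_1\approx25/W^2$.

Let $X=\sum_i x_i/k$ be the centre of mass, and for a normalized state put

$$\mathcal P(L,t_0)=\sup_{x_0}\frac1{t_0}\int_0^{t_0}\big\|\mathbf 1(|X-x_0|\le L)\,e^{-itH}\psi\big\|^2dt .$$

We write $l_{ck}\ge L$ for an energy window if every state in it has $\limsup_{t_0\to\infty}\mathcal P(L,t_0)\le1/L$. In particular, no eigenfunction in the window then has more than a fraction $1/L$ of its weight in any interval of length $2L$. The letters $C,c$ denote positive constants.

Both models will be treated with one criterion, so we derive it first. It combines the exponential weights of Combes and Thomas [16] with a positive commutator, as in the theory of Hall edge states [17]. Take a bounded self-adjoint operator $\Theta$, whose sign will indicate the direction of motion, and positive numbers $a,\eta,\Gamma,\Delta$ and $N\ge1$. Let $\Pi$ and $\Pi'$ project on $|H-E|\le\Delta$ and $|H-E|\le2\Delta$. Let $B$ project on $|\Theta|\ge4a$. Put $S=\Theta/\max(a,|\Theta|)$ and $\dot X=i[H,X]$. We assume the following.

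(a) $H$ does not connect values of $\Theta$ that differ by more than $a$. The numbers $\|H\|$, $\|\dot X\|$, $\|[\dot X,X]\|$, $\|[S,X]\|$, $\Gamma$ and $1/\Delta$ are at most $N$.

(b) $R=(H-E-i\Gamma B)^{-1}$ exists, and $\|e^{\pm\eta\Theta}Re^{\mp\eta\Theta}\|\le1/(2\Delta)$.

(c) $\mathrm{Re}\langle\psi,S\dot X\psi\rangle\ge\|\psi\|^2/N$ whenever $\psi=\Pi'\psi$.

By (b), the identity $\Pi=R\Pi(H-E)-i\Gamma RB\Pi$ can be iterated to

$$\Pi=-i\Gamma\sum_{j\ge0}R^{j+1}B\,\Pi\,(H-E)^j .$$

Let $A$ project on $|\Theta|\le2a$. Treating the two signs of $\Theta$ in $B$ separately, we get $\|AR^{j+1}B\|\le2e^{-2\eta a}(2\Delta)^{-j-1}$. Hence $\|A\Pi\|\le2N^2e^{-2\eta a}$. By (a), $[H,S]=[H,S]A$, so the direction of motion is almost conserved:

$$\|[H,S]\,\Pi\|\le4N^3e^{-2\eta a}.\tag{2}$$

Now let $w=\exp[-(X-x_0)^2/L^2]$, and let $F(X)$ satisfy $F'=w^2$ and $\|F\|\le CL$. Writing these functions as Fourier integrals gives $i[H,F]=\dot Xw^2+O(N/L)$, and $\|[Y,w]\|\le C\|[Y,X]\|/L$ for any $Y$. For $\psi_t=e^{-itH}\psi$ with $\psi=\Pi\psi$, it follows from (2) that

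$$\frac d{dt}\langle\psi_t,SF\psi_t\rangle=\langle w\psi_t,S\dot Xw\psi_t\rangle+O\big(N^2/L+N^3Le^{-2\eta a}\big).$$

Choose a smooth cutoff $\varphi$ equal to 1 on the window of $\Pi$ and to 0 outside that of $\Pi'$. Then $\|[\varphi(H),w]\|\le C\|[H,w]\|/\Delta$, so $w\psi_t=\varphi(H)w\psi_t+O(N^2/L)$. By (c), the first term on the right has real part at least $\|w\psi_t\|^2/N-CN^3/L$. Integrating over time we obtain

$$\mathcal P(L,t_0)\le C\Big(\frac{NL}{t_0}+\frac{N^4}{L}\Big),\qquad 1\le L\le e^{\eta a}.\tag{3}$$

The first term describes ballistic escape. Taking $L=e^{\eta a}$ gives the criterion

$$l_{ck}\ge e^{\eta a/2}\qquad\text{if}\qquad CN^4\le e^{\eta a/2}.\tag{4}$$

We now apply (4) to three distinguishable particles in a bag, that is, with hard walls in the relative coordinates

$$r_1=x_2-x_3,\qquad r_2=x_3-x_1,\qquad r_3=x_1-x_2 .$$

These form a triangular lattice, and a hop changes each $r_i$ by at most one. For $j=1,\dots,n$ let

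$$(\alpha_j,\beta_j)=(3j+3,\,3j+4)\ \ (j\text{ odd}),\qquad(\alpha_j,\beta_j)=(3j+4,\,3j+3)\ \ (j\text{ even}).$$

Ring $j$ is the boundary of the hexagon $-\alpha_j\le r_i\le\beta_j$. No hop connects different rings.

Between rings $j$ and $j+1$ we add a link site and its two cyclic images. The link has $|r_2-r_3|\le1$, with $r_1=\beta_j+1$ for odd $j$ and $r_1=-\alpha_j-1$ for even $j$. Its neighbours in the bag are two consecutive sites of ring $j$ and two of ring $j+1$. The bag consists of the rings and the links.

Put $\tau=W^{1/2}$. We choose $\mathcal U$ so that the diagonal element of $H_0$ is $1/\tau$ on the links and $2\cos p_j+\tau u_j$ on ring $j$. The numbers $p_j\in[\pi/3,2\pi/3]$ and $u_j$ are fixed below and do not depend on $W$. In this part, constants may depend on $n$, and $W\to0$.

For every $V$, the Hamiltonian commutes with cyclic permutations of the particles. We may therefore work in the sector

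$$\psi(x_3,x_1,x_2)=e^{2\pi i/3}\psi(x_1,x_2,x_3).\tag{5}$$

For $V=0$ we can also fix the total momentum $K$, which multiplies $\psi$ by $e^{iK}$ when all particles are shifted by one site.

Along two consecutive sides of ring $j$, one particle makes $2\alpha_j-\beta_j$ steps to the left, and then another makes $2\beta_j-\alpha_j$ steps to the right. These $M_j=\alpha_j+\beta_j$ steps produce the cyclic permutation in (5), together with a shift of all particles by $s_j=\beta_j-\alpha_j=(-1)^{j+1}$. The isolated ring, without the term $\tau u_j$, thus has the levels

$$2\cos p_j-2\cos p,\qquad M_jp\equiv s_jK+2\pi/3\pmod{2\pi}.\tag{6}$$

They cross zero at $K=\pm M_jp_j-2\pi s_j/3$, with slopes $\pm v_j$, where $v_j=2\sin p_j/M_j$. The slope is the mean value of $\dot X$, so each ring has one right-mover and one left-mover.

Choose $K_0$ and define $K_j=-K_{j-1}-4\pi s_j/3$ modulo $2\pi$. Since $M_j>6$, we can choose $p_j$ so that the right-mover of ring $j$ lies at $K_{j-1}$. Its left-mover then lies at $K_j$, where it meets the right-mover of ring $j+1$. The flux in (6) enters through

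$$K_{j+1}-K_{j-1}\equiv\pm2\pi/3\not\equiv0 .$$

It follows that, except for finitely many $K_0$, any three consecutive $K_j$ are distinct.

A link couples to a wave of (6) with an amplitude proportional to $1+e^{i(p\pm K)}$. By (6) this vanishes only for finitely many $K$. We fix a $K_0$ for which consecutive triples are distinct and none of these amplitudes vanishes at a crossing.

Eliminating the links at zero energy adds to the ring Hamiltonian exactly $-\tau\sum_j|w_j\rangle\langle w_j|$, where $w_j$ is the coupling vector of link $j$. This term connects only neighbouring rings.

Let $K=K_*+q$, where $K_*$ is one of the $K_j$ and $|q|\le\tau^{1/2}$. We also eliminate the ring levels that do not vanish at $K_*$, which are bounded away from zero. Two neighbouring rings $j$, $j+1$ are both resonant only if $K_*=K_j$. Up to an error $O(q^2+\tau|q|+\tau^2)$, the remaining matrix is therefore a direct sum of blocks

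$$\begin{pmatrix}-v_jq+\tau d_j&\tau b_j\\ \tau\bar b_j&v_{j+1}q+\tau d_j'\end{pmatrix},\qquad v_1q+\tau d_0,\qquad -v_nq+\tau d_n .\tag{7}$$

There is a $2\times2$ block for each $1\le j<n$ with $K_j=K_*$, and $b_j\ne0$. The last two blocks occur if $K_0=K_*$ and $K_n=K_*$ respectively. They describe the unpaired right-mover of ring 1 and the unpaired left-mover of ring $n$.

Up to known constants, $d_j$ equals $u_j$ and $d_j'$ equals $u_{j+1}$. We set $u_1=0$ and choose the other $u_j$ successively so that $d_j'/v_{j+1}=-d_j/v_j$. The determinant of the $2\times2$ block is then

$$-v_jv_{j+1}(q-\tau d_j/v_j)^2-\tau^2|b_j|^2,$$

so its inverse has norm at most $C/(|q|+\tau)$. Only the two unpaired modes remain gapless, and they lie at opposite edges of the bag.

To use the criterion, put $\Theta=(n+1)/2-j$ on ring $j$ and $\Theta=n/2-j$ on link $j$. Take

$$E=0,\qquad a=\frac{n-1}8,\qquad e^{\eta}=\tau^{-1/8},\qquad\Gamma=\tau^{5/4},\qquad\Delta=\tau^{3/2},\qquad N=\tau^{-2},$$

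with $n\ge9$. Then $B$ projects on rings 1 and $n$, and (a) holds.

For (b) we repeat the elimination for $e^{\pm\eta\Theta}(H_0-i\Gamma B)e^{\mp\eta\Theta}$. The couplings between rings are now $O(\tau^{7/8})$. If $K$ is further than $\tau^{1/2}$ from every $K_j$, they are a small perturbation of the isolated rings, and the inverse is $O(\tau^{-1/2})$.

Otherwise we obtain (7) with weights and damping. The weights increase the inverse of a $2\times2$ block by at most a factor $\tau^{-1/8}$. The damping is a small correction there, since $\Gamma\ll\tau^{9/8}$. The unpaired blocks acquire the term $-i\Gamma$. Every block thus has an inverse bounded by $C\tau^{-1/4}/(|q|+\tau)$. The error is now $O(q^2+\tau^{7/8}|q|+\tau^{7/4})$, and its product with this bound is $O(\tau^{1/4})$.

The full inverse is therefore $O(\tau^{-5/4})$, uniformly in $K$. The disorder commutes with $\Theta$ and has norm at most $3\tau^2$, so adding it preserves this bound. This proves (b).

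For (c), let $\psi_0$ be the projection of $\psi$ on the unpaired modes with $|q|\le\tau^{1/2}$. The elimination without weights or damping gives, for each $K$ and hence for every state,

$$\|\psi-\psi_0\|\le C\big(\tau^{-1}\|H_0\psi\|+\tau^{1/2}\|\psi\|\big).$$

If $\psi=\Pi'\psi$, then $\|H_0\psi\|\le3\tau^{3/2}\|\psi\|$, so $\|\psi-\psi_0\|\le C\tau^{1/2}\|\psi\|$. We have $S=1$ on ring 1 and $S=-1$ on ring $n$, and $\dot X$ does not connect these rings. The mean value of $S\dot X$ is thus at least $\min(v_1,v_n)-o(1)$, which proves (c).

The window is not empty. At $q=-\tau d_0/v_1$, Eq. (7) gives an approximate zero mode of $H_0$ with error $O(\tau^2)$. So $H$ has spectrum within $C\tau^2\ll\Delta$ of zero. With $n=256m+1$ we have $e^{\eta a/2}=W^{-m}$, and (4) gives the first result.

*For every integer $m\ge5$ there is a bag of diameter $O(m)$, and for all small $W$ a real potential in it, with the following property. For every $V$ with $|V|\le W$, the sector (5) has spectrum in the window $[-W^{3/4},W^{3/4}]$, and in this window*

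$$l_{c3}\ge W^{-m}\sim l_1^{\,m/2}.\tag{8}$$

The complex conjugate sector obeys the same bound. Thus no power of $l_1$ limits the three-particle length uniformly over bags, and the shape of the bag is decisive.

We turn to $k$ particles with the on-site interaction $\mathcal U=U\sum_{i<j}\delta_{ij}$, where $\delta_{ij}$ projects on $x_i=x_j$. We work with symmetric wave functions. Multiplication by $(-1)^{\sum x_i}$ maps $H(U,V)$ to $4k-H(-U,-V)$, so it suffices to take $U=-g<0$. Fix $0<\varepsilon<1/3$ and assume

$$k^{-1/\varepsilon}\le g\le k^{-2-\varepsilon},\qquad W\le k^{1-\varepsilon}g^2 .\tag{9}$$

From now on constants may depend on $\varepsilon$, and $o(1)$ refers to $k\to\infty$. The inverse size of the bound cluster is of order $\kappa=kg$. By (9), $k\kappa=o(1)$ and $kW=o(\kappa^2)$.

For any function $\mu$ of one momentum we have

$$\|\delta_{12}\,\mu(p_1)\|^2=\int_{-\pi}^{\pi}|\mu|^2\frac{dp}{2\pi}.\tag{10}$$

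The choice $\mu=(\kappa^2+\omega)^{-1/2}$ gives $\delta_{12}\le(\kappa^2+\omega(p_1))/(2\kappa)$. Summing over pairs,

$$|\mathcal U|\le(T+k\kappa^2)/4 .\tag{11}$$

We first need the bottom of the spectrum of $H_0$ at total momentum $K\in[-\pi,\pi]$. Let $\gamma=g/4$ and $\phi=\exp(-\gamma\sum_{i<j}|x_i-x_j|)$, which is McGuire's continuum bound state [18]. If an occupied site holds $\nu$ particles, and $d$ is the number of particles to its left minus the number to its right, a direct calculation gives

$$\frac{T\phi}{\phi}=E_*+\sum_{\rm sites}2\cosh(\gamma d)\Big[\frac{\sinh\nu\gamma}{\sinh\gamma}-\nu e^{-(\nu-1)\gamma}\Big],\qquad E_*=2k-\frac{2\sinh k\gamma}{\sinh\gamma}.$$

The bracket equals $\gamma\nu(\nu-1)(1+O(\kappa))$, so the sum equals $(1+O(\kappa))|\mathcal U|$. For $\psi=\phi f$ it follows that $\langle\psi,(H_0-E_*)\psi\rangle=\mathcal E(f)+O(\kappa)\langle\psi,|\mathcal U|\psi\rangle$, where

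$$\mathcal E(f)=\sum_{x,i}\phi(x)\phi(x+e_i)\,|f(x+e_i)-f(x)|^2 .$$

Sums run over configurations modulo a common shift. By (11), $|\mathcal U|\le(H_0-E_*+k\kappa^2)/3$. So the min–max values of $H_0-E_*$ and of $\mathcal E$ agree up to a factor $1+o(1)$ and a term $O(k\kappa^3)=o(\kappa^2)$.

We compare $\mathcal E$ with the continuum form $\int\phi^2|\nabla f|^2$, whose gap we estimate as in [19]. For ordered particles, the weight $\phi^2$ makes the spacings $y_j=x_{j+1}-x_j$ independent exponential variables with rates $2\gamma j(k-j)$. With $z_j=\partial f/\partial y_j$ and $z_0=z_k=0$,

$$|\nabla f|^2=|\partial_Xf|^2/k+\sum_{j=1}^k|z_j-z_{j-1}|^2 .$$

An exponential law of rate $r$ has Poincaré constant $4/r^2$. We combine this with Hardy's inequality $\sum|z_j/j|^2\le4\sum|z_j-z_{j-1}|^2$, applied from both ends using $k/[j(k-j)]=1/j+1/(k-j)$. At fixed $X$ this gives

$$\mathrm{Var}f\le\sum_j\frac{\mathbb E|z_j|^2}{\gamma^2j^2(k-j)^2}\le\frac{256}{\kappa^2}\,\mathbb E\sum_j|z_j-z_{j-1}|^2 .$$

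The lowest continuum level is therefore $K^2/k$, and the next is at least $\kappa^2/256$.

Extend a lattice function $f$ multilinearly to each unit cube, and call the result $\tilde f$. It is the mean of $f$ over independent Bernoulli choices of the coordinates of a vertex. On one cube, $\phi^2$ varies by a factor $e^{O(k\kappa)}=1+o(1)$. The Jensen and Efron–Stein inequalities then give

$$\int\phi^2|\nabla\tilde f|^2\le(1+o(1))\,\mathcal E(f),\qquad\int\phi^2|\tilde f|^2\ge(1-o(1))\sum\phi^2|f|^2-C\mathcal E(f).$$

Hence a min–max value of $\mathcal E$ below $\kappa^2$ is at least $1-o(1)$ times its continuum counterpart. The trial function $f=e^{iKX}$ gives the matching upper bound for the lowest one. We conclude that below $E_*+\kappa^2/300$ the spectrum of $H_0$ consists of the single branch

$$E_*+K^2/k+o(\kappa^2).\tag{12}$$

In particular $Z=H_0-E_*+\kappa^2\ge\kappa^2/2$, and (11) gives $T\le CkZ$.

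Next we show that the cluster contains few fast particles. For a cutoff $\lambda$, let $\chi_i$ project on $|p_i|>\lambda$. Put $J_{ij}=(1-\chi_i)(1-\chi_j)$ and $\sigma_\Phi(\lambda)=\|\omega(p_1)^{1/2}\chi_1\Phi\|$. By (10),

$$\|\delta_{12}\chi_1\omega(p_1)^{-1/2}\|\le C\lambda^{-1/2},\qquad\|\delta_{12}J_{12}\|\le C\lambda^{1/2}.$$

Let $\mu,\mu'$ be functions of $(p_1,p_2)$ bounded by 1. For symmetric $\Phi$ and $\Psi$ we then have

$$\|\delta_{12}\,\mu\chi_1\Phi\|+\|\delta_{12}\,\mu(1-J_{12})\Phi\|\le C\lambda^{-1/2}\sigma_\Phi,\tag{13}$$

$$|\langle\Phi,\chi_1\chi_2\,\mu\delta_{12}\mu'J_{12}\Psi\rangle|\le C\sigma_\Phi\big(k^{-1/2}\|\Psi\|+\sigma_\Psi/\lambda\big).\tag{14}$$

The first follows from $1-J_{12}=\chi_1+(1-\chi_1)\chi_2$.

For the second, $\Phi$ need only be symmetric in particles $2,\dots,k$. Replace particle 2 by particle $j$ and average over $j$. The left side is at most $\sigma_\Phi\|\sum_{j\ge2}A_j\Psi\|/(k-1)$, where

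$$A_j=\omega(p_1)^{-1/2}\chi_1\chi_j\,\mu\delta_{1j}\mu'J_{1j},\qquad\|A_j\|\le C .$$

We have $A_j=\chi_jA_j$, and $\chi_l$ commutes with $A_j$ for $l\ne1,j$. Therefore, for $l\ne j$,

$$|\langle A_j\Psi,A_l\Psi\rangle|=|\langle A_j\chi_l\Psi,A_l\chi_j\Psi\rangle|\le C\sigma_\Psi^2/\lambda^2 .$$

Adding the $k-1$ diagonal terms gives (14).

Put $\Lambda=\kappa k^{\varepsilon/2}$ and $T_>=\sum_i\omega(p_i)\mathbf 1(|p_i|>\Lambda)$. Let $E_k'\le0$ be the bottom of the spectrum of $H'=H_0-T_>/2$. Choose a normalized $\Psi$ with $\|(H'-E_k')\Psi\|\le\kappa^2/k$. By (11), $\langle T\rangle_\Psi\le Ck\kappa^2$, so $\sigma_\Psi\le C\kappa$ for every cutoff.

Let $\chi_1'$ project on $|p_1|>3\lambda$, and take the scalar product of $(H'-E_k')\Psi$ with $\chi_1'\Psi$. The terms not involving particle 1 contribute a nonnegative amount. Indeed $E_{k-1}'\ge E_k'$, because a slow particle can be added far away. This leaves

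$$\tfrac12\sigma_\Psi(3\lambda)^2\le\kappa^2/k+\kappa\,|\langle\chi_1'\Psi,\delta_{12}\Psi\rangle| .$$

Momentum conservation gives $\chi_1'\delta_{12}J_{12}=\chi_1'\chi_1\chi_2\delta_{12}J_{12}$. We estimate this part by (14), and the part with $1-J_{12}$ by (13). The result is

$$\sigma_\Psi(3\lambda)\le C(\kappa/\lambda)\,\sigma_\Psi(\lambda)+C\kappa k^{-1/2}.$$

Iterate this $\lceil1/\varepsilon\rceil$ times, ending at the cutoff $\Lambda$. Each step gains a factor $Ck^{-\varepsilon/2}$, so $\langle T_>\rangle_\Psi=k\sigma_\Psi(\Lambda)^2\le C\kappa^2$. Hence $E_k'\ge E_*-C\kappa^2$. Since $H'\ge E_k'$, we obtain the operator inequality

$$T_>\le CZ .\tag{15}$$

We can now choose $\Theta$ as the momentum carried by the slow particles:

$$\Theta=\sum_i\vartheta(p_i).$$

Here $\vartheta$ is odd, equals $p$ for $|p|\le3\Lambda$, falls linearly to zero at $|p|=6\Lambda$, and vanishes beyond. Take

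$$\frac{\kappa^2}{1000}\le E-E_*\le\frac{\kappa^2}{500},\qquad\bar K=\frac{\kappa\sqrt k}{32},\qquad a=\frac{\bar K}8,\qquad\Gamma=\kappa^2 .$$

Each term of $H$ changes $\Theta$ by at most $12\Lambda\ll a$. Also $\|[S,X]\|\le1/a$, because $|\vartheta'|\le1$. Thus (a) holds with $N=k^C$ once we take $\Delta=c\kappa^2$.

To prove (b), let $Q$ project on $|H_0-E|\le10^{-5}\kappa^2$. By (12), $|K|\ge\bar K$ on its range. Put $Y=\sum_i|p_i|\mathbf 1(|p_i|>\Lambda)$. Then

$$|K|\le|\Theta|+Y,\qquad Y\le CT_>/\Lambda\le CZ/\Lambda .\tag{16}$$

Where $|K|\ge\bar K$ and $B=0$, this forces $Y\ge\bar K/2$. Therefore $\|(1-B)Q\|^2\le C\kappa^2/(\Lambda\bar K)=o(1)$.

Suppose $(H_0-E-i\Gamma B)\psi=\xi$. Taking the imaginary part of the scalar product with $\psi$ gives $\kappa^2\|B\psi\|^2\le\|\psi\|\|\xi\|$. Moreover,

$$\|(1-Q)\psi\|\le C\big(\kappa^{-2}\|\xi\|+\|B\psi\|\big),\qquad\|Q\psi\|\le2\|BQ\psi\|\le2\|B\psi\|+2\|(1-Q)\psi\| .$$

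Together these give $\|\psi\|\le C\kappa^{-2}\|\xi\|$, and the same holds for the adjoint. So $R_0=(H_0-E-i\Gamma B)^{-1}$ exists and has norm at most $C\kappa^{-2}$. It follows that $\|ZR_0\|$ and $\|R_0Z\|$ are at most $C$. By interpolation,

$$\|Z^{1/2}R_0Z^{1/2}\|\le C .\tag{17}$$

Now conjugate $H$ with $e^{\eta\Theta}$, where $|\eta|\Lambda\le1$. The kinetic energy is unchanged, and the conjugated disorder has norm at most $CkW$. With $u=e^{\eta(\vartheta(p_1)+\vartheta(p_2))}$, the contact term changes by

$$b=u\delta_{12}u^{-1}-\delta_{12}=(u-1)\delta_{12}u^{-1}+\delta_{12}(u^{-1}-1),\qquad|u^{\pm1}-1|\le C|\eta|\Lambda .$$

If three of the four momenta in a collision are at most $\Lambda$ in modulus, the fourth is at most $3\Lambda$. The collision then conserves $\Theta$, and the matrix element of $b$ vanishes. With the cutoff $\lambda=\Lambda$, this means that

$$b=(1-J_{12})\,b\,(1-J_{12})+\chi_1\chi_2\,b\,J_{12}+J_{12}\,b\,\chi_1\chi_2 .$$

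By (13) and (14), the change of $\langle\Phi,\mathcal U\Psi\rangle$ is at most

$$C|\eta|\Lambda\,k\kappa\Big[\frac{\sigma_\Phi\sigma_\Psi}{\Lambda}+\frac{\sigma_\Phi\|\Psi\|+\|\Phi\|\sigma_\Psi}{\sqrt k}\Big].$$

By (15), both $\sqrt k\,\sigma_\Phi$ and $\kappa\|\Phi\|$ are at most $C\|Z^{1/2}\Phi\|$. Consequently

$$\big\|Z^{-1/2}\big(e^{\eta\Theta}He^{-\eta\Theta}-H_0\big)Z^{-1/2}\big\|\le C|\eta|\Lambda+CkW/\kappa^2 .\tag{18}$$

For $|\eta|=c/\Lambda$ with $c$ small, (17) and (18) make the Born series converge. The weighted resolvent has norm at most $C\kappa^{-2}$, which is (b) with $\Delta=c\kappa^2$.

Finally, $\dot X=(2/k)\sum_i\sin p_i$. We have $|\sum_i\sin p_i-\Theta|\le C\Lambda T+CY$ and $S\Theta\ge|\Theta|-a$. With (16) this gives an inequality between functions of the momenta:

$$\tfrac k2\,S\dot X\ge|K|-a-CY-C\Lambda T .$$

Let $\psi=\Pi'\psi$ be normalized. If $\Delta/\kappa^2$ is a small enough constant, then $\|(1-Q)\psi\|\le0.1$ and $\langle Z\rangle\le2\kappa^2$. Hence

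$$\langle|K|\rangle\ge0.99\,\bar K,\qquad\langle Y\rangle\le C\kappa^2/\Lambda=o(\bar K),\qquad\Lambda\langle T\rangle\le C\Lambda k\kappa^2=o(\bar K).$$

So $\langle S\dot X\rangle\ge\bar K/k$, which proves (c). The window contains spectrum by (12) and $kW=o(\kappa^2)$. Since $\eta a=ck^{(1-\varepsilon)/2}$ and $N=k^C$, the criterion (4) gives the second result.

*Let $0<\varepsilon<1/3$ and $k\ge k_0(\varepsilon)$. Let $g=|U|$ and $W$ satisfy (9), with either sign of $U$. For every $V$ with $|V|\le W$, the Hubbard chain with $k$ bosons has spectrum in a window of width $ck^2U^2$, independent of $V$, in which*

$$l_{ck}\ge\exp\big(k^{1/2-\varepsilon}\big).\tag{19}$$

For $|U|=k^{-2-\varepsilon}$, condition (9) reads $W\le k^{-3-3\varepsilon}$. Taking $\varepsilon$ small, we see that $k\approx(\ln l_1)^3$ particles already give a length larger than every power of $l_1$. Taking $k$ as large as (9) allows gives, for any $\alpha<1/12$ and sufficiently weak disorder,

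$$l_{ck}\ge\exp\big(l_1^{\alpha}\big).\tag{20}$$

We know of no earlier proof of a superpolynomial enhancement in the Hubbard chain.

The two results have different limitations. The bound (8) exceeds the estimate of [4] by an arbitrary power, but it uses a specially built three-body potential that depends on $W$. The bound (19) holds for the on-site interaction of [4], but it concerns states near the edge of the spectrum and exceeds $l_1$ only when $k$ grows with $l_1$. The Born estimate of [14] suggests that the exponent $1/2$ is optimal for these states, which we have not proved. Whether three Hubbard particles at the band centre reach the length $l_1^3$ is not decided by our results.
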